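\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\ca}{{\cap}}
\newcommand{\cu}{{\cup}}

\begin{document}
\title{The blocks of Liu's Yang--Baxter category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
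We study the diagram category $\C$ which Liu discovered in his classification of Yang--Baxter relation planar algebras. Its endomorphism algebras $C_n$ have dimension $(2n-1)!!$ and are the centralizer algebras of a family of quantum subgroups. We work over an algebraically closed field of any characteristic other than $2$, at any parameter $q$ with $q^2\ne1$. We prove a Jantzen sum formula for the standard modules. Its coefficients are the matrix entries of an explicit quartic operator on the Fock space. From it we determine the blocks of $C_n$ for every $n$, and we decide when $C_n$ is semisimple. If $q^2$ has order $2m$, the blocks of $C_n$ are the connected components of an explicit graph on $2m$-cores, and the blocks of $\C$ are indexed by the root lattice of type $D_m$. It turns out that the eigenvalues of the Jucys--Murphy elements do not separate the blocks of $C_n$.
\end{abstract}
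\maketitle

\section{Introduction}
Liu \cite{Liu} classified the singly generated Yang--Baxter relation planar algebras. Besides the Bisch--Jones and the Birman--Murakami--Wenzl (BMW) families, his list has exactly one more family. It is obtained from a skein category $\C$ which depends on a parameter $q$. The endomorphism algebras $C_n$ of $\C$ have bases indexed by Brauer diagrams. They do for certain quantum subgroups of $SU(N)_{N\pm2}$ what the Hecke and BMW algebras do for the classical quantum groups. Liu proved that $C_n$ is semisimple for generic $q$ and computed the quantum dimensions. The generic fusion rules were found by Liu and Ryba \cite{LR}.

The quantum subgroups occur when $q$ is a root of unity, and there $\C$ is not semisimple. Liu described its semisimple quotient over $\mathbb C$. As far as we know, the non-semisimple representation theory of $\C$ has remained open, starting with the classification of blocks. Much more is known for its relatives. Blocks in characteristic zero were determined in \cite{CDM} for Brauer algebras and in \cite{Col} for periplectic Brauer algebras. Donkin and Tange \cite{DT} approached the former through the Jantzen sum formula for symplectic groups. Gram determinants for BMW algebras were computed in \cite{RS}. The relation between semisimplicity and the weights of a Markov trace goes back to Wenzl \cite{Wen}, and it is developed for general towers in \cite{GW}. In this paper we solve the block problem for $\C$ and for all the algebras $C_n$.

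Here is a summary of the results. The ground field is algebraically closed of characteristic not $2$, and $e\ge2$ is the multiplicative order of $q^2$. The standard $C_n$-modules are indexed by the partitions of $n,n-2,\ldots$, which we view as configurations of beads on $\mathbb Z$. We prove a sum formula for the cokernel of the canonical map from a standard module to a costandard module (Theorem~\ref{sum}). Each of its terms slides two beads forward by the same amount. If the two beads are at distance $h$, the term is weighted by the valuation of $q^h+q^{-h}$. The formula is a counterpart of the one of James and Mathas \cite{JM} for Hecke algebras, whose connection with the Fock space was found by Ryom-Hansen \cite{RH}. We compute no Gram matrices. Instead, Liu's dimension formula determines the commutator of the sum with the restriction functors, and we solve the resulting equation on the Fock space.

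The classification of blocks is Theorem~\ref{main}. If $e$ is odd or infinite, the blocks of $C_n$ correspond to those of the Hecke algebras $H_n,H_{n-2},\ldots$. If $e=2m$, they are the components of the graph on $e$-cores in Definition~\ref{graph}. Each edge of this graph appears at an explicit value of $n$. As $n$ grows, the components merge into the fibres of a map onto the root lattice of type $D_m$. The main difficulty is that Specht modules are linearly dependent in the Grothendieck group, so that terms of the sum formula could cancel. We do not determine the decomposition numbers.

Section~2 contains the definition of $\C$, an integral basis, and the Jucys--Murphy elements. In Section~3 we study how standard and costandard modules behave under restriction. The sum formula is proved in Section~4, and the blocks are classified in Section~5.

\section{Liu's category and its Jucys--Murphy elements}
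This section collects the structure of $\C$ over a general ground ring. Let $i=\sqrt{-1}$ and
$$z=q-q^{-1},\qquad \delta=i(q+q^{-1})/z,\qquad \mathbb A=\mathbb Z[\tfrac12,i,q^{\pm1},z^{-1}]\subset\mathbb C(q).$$

\subsection{The category $\C$}
\begin{Defn}\label{def}
Let $R$ be a commutative $\mathbb A$-algebra. The category $\C_R$ is the strict $R$-linear monoidal category with objects $0,1,2,\ldots$ generated by morphisms $\cu:0\to2$, $\ca:2\to0$ and $G:2\to2$. Put $E=\cu\ca$. For $f\in\End(2)$, let $f_j$ denote $f$ acting on the strands $j,j+1$, and let $\rho(f)=(\ca\otimes1_2)(1\otimes f\otimes1)(1_2\otimes\cu)$ be its rotation. The relations are
\begin{itemize}
\item[(R1)] $(\ca\otimes1)(1\otimes\cu)=1=(1\otimes\ca)(\cu\otimes1)$ and $\ca\cu=\delta$,
\item[(R2)] $\rho(G)=iG$,
\item[(R3)] $\ca G=0$ and $G\cu=0$,
\item[(R4)] $G^2=\delta^2-\delta E$,
\item[(R5)] $G_1G_2G_1-G_2G_1G_2=G_1-G_2-G_1E_2E_1-E_1E_2G_1+G_2E_1E_2+E_2E_1G_2$.
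\end{itemize}
We write $C_{n,R}=\End(n)$, and omit $R$ when it is clear.
\end{Defn}

Over $\mathbb C(q)$ this is the planar algebra of \cite{Liu}, whose generator is $G/\delta$. The relations are drawn in \cite[\S2]{LR}. We picture $G$ as a crossing. By (R1), $\rho$ is invertible, it exchanges $1_2$ and $E$, and
\begin{equation}\label{slide}
(\ca\otimes1)f_2=(1\otimes\ca)\rho(f)_1,\qquad f_1(1\otimes\cu)=\rho(f)_2(\cu\otimes1).
\end{equation}
Define
$$T=\tfrac z2(1-iE-iG),\qquad \bar T=\tfrac z2(1+iE-iG).$$
Let $I_s$ be the ideal of $\C$ spanned by the morphisms which factor through an object smaller than $s$. Let $\tr:C_s\to C_0$ be the trace which closes all strands on the right.

Let $H_s$ be the Hecke algebra of $\mathfrak S_s$ with quadratic relation $(T_j-q)(T_j+q^{-1})=0$. Its Specht modules are denoted by $S^\lambda$. For a box $p$ of a partition, $h(p)$ is its hook length and $c(p)$ is its content. Let $\Lambda_n$ be the set of partitions of $n,n-2,\ldots$. The following theorem is our input from \cite{Liu}. See also \cite[\S2]{LR} for (1) and (2).

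\begin{Theorem}[Liu]\label{liu}
Let $R=\mathbb C(q)$.
\begin{itemize}
\item[(1)] The algebra $C_s$ is semisimple of dimension $(2s-1)!!$, and the $T_j$ satisfy the defining relations of $H_s$.
\item[(2)] There is a central idempotent $\zeta_s\in C_s$ such that $I_s\cap C_s=(1-\zeta_s)C_s$ and $y\mapsto y\zeta_s$ is an isomorphism $H_s\to\zeta_sC_s$.
\item[(3)] If $y_\lambda\in H_s$ is a primitive idempotent of type $\lambda$, then
$$\tr(y_\lambda\zeta_s)=\langle\lambda\rangle:=\prod_{p\in\lambda}\frac{i(q^{h(p)}+q^{-h(p)})}{q^{h(p)}-q^{-h(p)}}.$$
\end{itemize}
\end{Theorem}

\subsection{A triangular basis}
A diagram is \emph{reduced} if it has no closed strand and no self-crossing, and any two strands cross at most once. Fix one reduced diagram for each Brauer diagram. Let $\mathbb D(n,s)$ be the set of the chosen diagrams $n\to s$ which have $s$ through strands, no two of which cross. Define $\mathbb U(s,n)$ in the same way for diagrams $s\to n$. The next lemma gives a triangular basis in the spirit of \cite{BS}. The corresponding factorization through Hecke algebras for the periplectic $q$-Brauer category is in \cite{RSo}.

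\begin{Lemma}\label{basis}
For every $R$, the $T_j$ satisfy the Hecke relations, and $\Hom(n,n')$ is free with basis
$$\{uT_wd\mid t\ge0,\ u\in\mathbb U(t,n'),\ w\in\mathfrak S_t,\ d\in\mathbb D(n,t)\}.$$
The basis elements with $t<s$ span $I_s\cap\Hom(n,n')$.
\end{Lemma}
\begin{proof}
By base change we may take $R=\mathbb A$. Triangle moves transform any non-reduced diagram into one which contains a free loop, a curl or a bigon. They also connect any two reduced diagrams with the same underlying Brauer diagram. This is the evaluation argument of \cite{Liu}. By (R2) and (R5), a triangle move multiplies a diagram by a power of $i$, modulo diagrams with fewer crossings. The relations (R1)--(R4) remove loops, curls and bigons. Hence a diagram with $k$ crossings is an $\mathbb A$-combination of chosen diagrams with at most $k$ crossings. The chosen diagrams are linearly independent by Theorem~\ref{liu}(1) and (R1). In particular $\C_{\mathbb A}$ embeds in $\C_{\mathbb C(q)}$, so the Hecke relations hold. Up to a unit and terms with fewer crossings, $uT_wd$ is a chosen diagram, and each chosen diagram arises once. This gives the basis.

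We show by induction on $t$ that a composite $n\to t\to n'$ is a combination of basis elements with at most $t$ through strands. Expand both factors in the basis. Each resulting product either factors through a smaller object or has the form $uT_wT_{w'}d$ with $w,w'\in\mathfrak S_t$. The claim follows.
\end{proof}

Consequently $C_s/(I_s\cap C_s)=H_s$, and Theorem~\ref{liu} holds over every field containing $\mathbb A$. Put
$$\mathsf D(n,s)=\Hom(n,s)/I_s,\qquad \mathsf U(s,n)=\Hom(s,n)/I_s.$$
These are a free left and a free right $H_s$-module, with bases $\mathbb D(n,s)$ and $\mathbb U(s,n)$.

\subsection{Jucys--Murphy elements}
The automorphism $G\mapsto-G$ of $\C$ sends $T$ to $-\bar T^{-1}$. So the $\bar T_j$ also satisfy the braid relations. Define
$$X_n=T_{n-1}\cdots T_1\bar T_1\cdots\bar T_{n-1}\in C_n .$$
Its image in $H_n$ is the usual Jucys--Murphy element, whose eigenvalues are the $q^{2c(p)}$. Elements of this kind are used in \cite{Liu}. We verify the two properties that we need.

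\begin{Lemma}\label{jm}
\begin{itemize}
\item[(1)] $X_{n'+1}(f\otimes1)=(f\otimes1)X_{n+1}$ for every $f:n\to n'$.
\item[(2)] $(1_{n-1}\otimes\ca)X_{n+1}=-(1_{n-1}\otimes\ca)(X_n\otimes1)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Since $T^{-1}=T-z$ and $\bar T^{-1}=\bar T-z$, the definitions give
$$\rho(T)=iT^{-1},\quad \rho^{-1}(\bar T)=-i\bar T^{-1},\quad\rho^{-1}(T)=-i\bar T,\quad \ca T=q\ca,\quad\ca\bar T=-q^{-1}\ca .$$
Put $\sigma_n=T_n\cdots T_1$ and $\bar\sigma_n=\bar T_1\cdots\bar T_n$, so that $X_{n+1}=\sigma_n\bar\sigma_n$. Let $f$ be a generator tensored with identities. We claim that there is a scalar $\gamma$ such that
$$\sigma_{n'}(1\otimes f)=\gamma(f\otimes1)\sigma_n,\qquad \bar\sigma_{n'}(f\otimes1)=\gamma^{-1}(1\otimes f)\bar\sigma_n .$$
By \eqref{slide} and the first two identities above, this holds with $\gamma=i$ for a cup and with $\gamma=-i$ for a cap. So it holds for $E_j$ with $\gamma=1$. The braid relations give the first equation for $T_j$ and the second for $\bar T_j$, with $\gamma=1$. Hence both hold for $G_j$. This proves (1).

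Write $\ca_j$ for the cap on the strands $j,j+1$. By \eqref{slide}, $\ca_{j+1}T_j=-i\ca_j\bar T_{j+1}$. Therefore
$$\ca_n(X_n\otimes1)=(-i)^{n-1}\ca_1W,\qquad W=(\bar T_2\cdots\bar T_n)(\bar T_1\cdots\bar T_{n-1}).$$
The braid relations give $W\bar T_n=\bar T_1W$. Hence
$$\ca_nX_{n+1}=\ca_nT_n(X_n\otimes1)\bar T_n=q(-i)^{n-1}\ca_1\bar T_1W=-\ca_n(X_n\otimes1).\qedhere$$
\end{proof}

\section{Standard modules and branching rules}
For the rest of the paper, $\Bbbk$ is an algebraically closed field of characteristic not $2$. We make it an $\mathbb A$-algebra by choosing $i$ and sending $q$ to some $q_0\in\Bbbk^\times$ with $q_0^2\ne1$. Let $e\in\{2,3,\ldots,\infty\}$ be the order of $q_0^2$. Standard facts about Hecke algebras and about reduction modulo a prime can be found in \cite{GP,Ma}.

\subsection{Lifts}
A \emph{lift} is a complete discrete valuation ring $\OO$ with residue field $\Bbbk$, together with an embedding $\mathbb A\to\OO$ which lifts $\mathbb A\to\Bbbk$. Let $K$ be its fraction field and $\nu$ its valuation. Put
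$$\nu_h=\nu(q^h+q^{-h}),\qquad \eta(\lambda)=\sum_{p\in\lambda}\nu_{h(p)}.$$
Thus $\nu_h=0$ unless $e=2m$ is even and $h\equiv m\pmod e$.

We shall use one lift for each integer $l\ge1$. In characteristic $0$, take $\OO=\Bbbk[[t]]$ and $q=q_0(1+t^l)$. In characteristic $\ell>0$, let $\OO$ be the ring of Witt vectors of $\Bbbk$ and take $q=[q_0](1+\ell^lu)$. Here $[q_0]$ is the Teichm\"uller representative, and the unit $u$ is chosen so that $q$ is transcendental over $\mathbb Q$. For these lifts,
\begin{equation}\label{nu}
\nu_h=l+v(h)\qquad\text{if $e=2m$ and $h\equiv m\pmod e$},
\end{equation}
where $v=0$ in characteristic $0$, and $v$ is the $\ell$-adic valuation in characteristic $\ell$. Until Section~5 the lift is arbitrary.

\subsection{Standard and costandard modules}
A \emph{module} is a contravariant linear functor $M$ from $\C_R$ to finitely generated $R$-modules. We call the right $C_n$-module $M(n)$ its \emph{level} $n$. For a right $H_s$-module $N$, define
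$$\Delta(N)(n)=N\otimes_{H_s}\mathsf D(n,s),\qquad \nabla(N)(n)=\Hom_{H_s}(\mathsf U(s,n),N).$$
The functors $\Delta$ and $\nabla$ are exact and commute with base change. There is a natural map
$$\varphi_N:\Delta(N)\to\nabla(N),\qquad\varphi_N(v\otimes d)(u)=v\cdot du .$$
It is the identity of $N$ at level $s$, and this level generates $\Delta(N)$. We write $\Delta(\lambda)=\Delta(S^\lambda)$ and $\nabla(\lambda)=\nabla(S^\lambda)$.

Over $K$ these modules are simple. Indeed, let $\lambda\in\Lambda_n$ have size $s$. The object $s$ is a retract of $n$, so $y_\lambda\zeta_s$ gives an idempotent $\epsilon\in C_n$ with $\epsilon C_n\epsilon=K$. Then $\Delta_K(\lambda)(n)\cong\epsilon C_n$ is absolutely simple, because $C_n$ is semisimple. The map $\varphi$ is nonzero at level $n$, so it is an isomorphism by dimension. These modules are pairwise non-isomorphic, and the squares of their dimensions add up to $\dim C_n$. So they are all the simple $C_{n,K}$-modules.

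Over $\Bbbk$, let $D$ be a simple $H_s$-module and write $|D|=s$. The usual argument shows that the image $L(D)$ of $\varphi_D$ is the unique simple quotient of $\Delta(D)$. Looking at the lowest nonzero level shows that every simple module is of this form. The nonzero $L(D)(n)$ are the distinct simple $C_n$-modules. If $n\ge1$, then $n$ is a retract of $n+2$ by (R1). Hence
\begin{equation}\label{nonzero}
L(D)(n)\ne0\qquad\text{if $1\le|D|\le n$ and $n\equiv|D|\pmod 2$}.
\end{equation}

Let $\K$ be the group of possibly infinite sums $\sum_Dc_D[L(D)]$ with $c_D\in\mathbb Z$. A module over $\OO$ whose levels have finite length has a class in $\K$. The modules $\Delta_\Bbbk(\lambda)$ and $\nabla_\Bbbk(\lambda)$ are reductions of lattices in the same $K$-module, so they have the same class. Specht modules span the Grothendieck group $K_0(H_{s,\Bbbk})$. Therefore $[\Delta(D)]=[\nabla(D)]$ for all $D$. This class is $[L(D)]$ plus terms $[L(D')]$ with $|D'|>|D|$.

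Let $A$ and $B$ be lattices, that is, modules over $\OO$ with free levels. For an isomorphism $g:A_K\to B_K$ put
$$\chi(g)=[B/(B\cap gA)]-[gA/(B\cap gA)]\in\K .$$
We write $\chi(A,B)$ when $g$ is the identity. This index is additive under composition and in short exact sequences. We use the same notation for lattices over Hecke algebras.

\begin{Defn}
For an $H_{s,\OO}$-lattice $N$, let $J(N)=\chi(\varphi_N)=[\coker\varphi_N]$. Let $J(\lambda)=J(S^\lambda_\OO)$.
\end{Defn}

If $g:N_K\to N'_K$ is an isomorphism, then $\nabla(g)\varphi_N=\varphi_{N'}\Delta(g)$ and $\chi(\nabla(g))=\Delta(\chi(g))=\chi(\Delta(g))$. So $J(N)$ depends only on $N_K$, and
\begin{equation}\label{add}
J(N)=\sum_\lambda[N_K:S^\lambda_K]\,J(\lambda).
\end{equation}

\subsection{Restriction}
Define $\Theta M$ by $(\Theta M)(n)=M(n+1)$, where a morphism $f$ acts as $f\otimes1$. By Lemma~\ref{jm}(1), the $X_{n+1}$ define a natural endomorphism $X$ of $\Theta M$. Over $\OO$ or $\Bbbk$ we obtain a decomposition $\Theta=\bigoplus_{a\in\Bbbk}\Theta_a$ into exact functors, according to the eigenvalues of $X$ modulo the maximal ideal. The $\Theta_a$ act on $\K$. Below, $\Res$, $\Ind$ and $\Coind$ refer to consecutive Hecke algebras, and $\Res N=0$ if $s=0$.

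\begin{Lemma}\label{branch}
Let $N=S^\lambda_\OO$ with $|\lambda|=s$. There are exact sequences
\begin{gather*}
0\to\Delta(\Res N)\to\Theta\Delta(N)\to\Delta(\Ind N)\to0,\\
0\to\nabla(\Coind N)\to\Theta\nabla(N)\to\nabla(\Res N)\to0 .
\end{gather*}
On the summand $\Delta_K(\mu)$ of $\Theta\Delta_K(\lambda)$, the endomorphism $X$ acts by $q^{2c(p)}$ if $\mu=\lambda\setminus p$, and by $-q^{2c(p)}$ if $\mu=\lambda\cup p$.
\end{Lemma}
\begin{proof}
Consider the sequence of left $H_s$-modules
$$0\to H_s\otimes_{H_{s-1}}\mathsf D(n,s-1)\to\mathsf D(n+1,s)\to\mathsf D(n,s+1)\to0,$$
with maps $y\otimes d\mapsto y(d\otimes1)$ and $f\mapsto(f\otimes1)(1_n\otimes\cu)$. It is natural in $n$. The second formula defines a bijection $\Hom(n+1,s)\to\Hom(n,s+1)$. Under this bijection, the morphisms which factor through $s-1$ correspond to the morphisms $y(d\otimes1)$ with $y\in C_s$ and $d:n\to s-1$. So the sequence is exact in the middle and on the right. It is exact on the left because the terms are free over $\OO$ and
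$$|\mathbb D(n+1,s)|=|\mathbb D(n,s-1)|+(s+1)|\mathbb D(n,s+1)|.$$
It splits over $H_s$, since its last term is free. Applying $N\otimes_{H_s}-$ gives the first sequence. The second follows from the mirror sequence for $\mathsf U$, whose surjection is $u\mapsto(1_n\otimes\ca)(u\otimes1)$, by applying $\Hom_{H_s}(-,N)$.

Over $K$ the decomposition is multiplicity free, so each eigenvalue can be read off at the lowest level of its summand. At level $s-1$, $X$ acts on $\Res N$ by $X_s$. At level $s+1$, the element $v\otimes y\in\Ind N$ is the image of $v\otimes(1_s\otimes\ca)(y\otimes1)$. By Lemma~\ref{jm}, $X$ sends $v\otimes y$ to $-v\otimes X_{s+1}y$.
\end{proof}

The next result is the only place where the dimension formula in Theorem~\ref{liu}(3) is used.

\begin{Prop}\label{rec}
For every partition $\lambda$ and every $a\in\Bbbk$,
$$\Theta_aJ(\lambda)=\sum_{\substack{\mu=\lambda\setminus p\\ q_0^{2c(p)}=a}}J(\mu)+\sum_{\substack{\mu=\lambda\cup p\\ q_0^{2c(p)}=-a}}\Big(J(\mu)+(\eta(\mu)-\eta(\lambda))[\Delta_\Bbbk(\mu)]\Big).$$
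\end{Prop}
\begin{proof}
Let $N=S^\lambda_\OO$ and $s=|\lambda|$. Use $\Theta\varphi_N$ to view $A=\Theta\Delta(N)$ and $B=\Theta\nabla(N)$ as lattices in one $K$-module $W_-\oplus W_+$, where $W_\pm$ is the sum of the summands $\Delta_K(\mu)$ with $|\mu|=s\pm1$. Write $\pr_\pm$ for the projections. By Lemma~\ref{branch},
\begin{align*}
A\cap W_-&=\Delta(\Res N),&\pr_-B&=\nabla(\Res N),\\
\pr_+A&=\Delta(\Ind N),& B\cap W_+&=\nabla(\Coind N).
\end{align*}
We have $\chi(A,B)=\chi(A\cap W_-,B\cap W_-)+\chi(\pr_+A,\pr_+B)$. Since $\pr_-B/(B\cap W_-)\cong\pr_+B/(B\cap W_+)$, this can be rewritten as
$$\chi(A,B)=\chi(A\cap W_-,\pr_-B)+\chi(\pr_+A,B\cap W_+).$$
The first term is $J(\Res N)$, because the map in question is the identity at level $s-1$. The map in the second term is $\nabla(g)\varphi_{\Ind N}$, where $g:\Ind N_K\to\Coind N_K$ is its level $s+1$. Thus
\begin{equation}\label{three}
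\Theta J(\lambda)=J(\Res N)+J(\Ind N)+\Delta(\chi(g)).
\end{equation}

We compute $g$. At level $s+1$, the projection $\pr_+$ is the action of $\zeta_{s+1}$. From the maps in the proof of Lemma~\ref{branch} we get $g(v\otimes y)(y')=v\,\varepsilon(yy')$, where $\varepsilon:H_{s+1,K}\to H_{s,K}$ is the $H_s$-bimodule map defined by
$$\varepsilon(y)\zeta_s=(1_s\otimes\ca)(y\zeta_{s+1}\otimes1)(1_s\otimes\cu).$$
The right side lies in $\zeta_sC_s$ because it is annihilated by $I_s$. Put $\tau_s(y)=\tr(y\zeta_s)$. Then $\tau_s\varepsilon=\tau_{s+1}$.

Let $\tau^0_s$ be the symmetrizing trace $T_w\mapsto\delta_{w,1}$ of $H_s$. Let $\varepsilon^0:H_{s+1}\to H_s$ be the bimodule projection which kills $T_w$ for $w\notin\mathfrak S_s$, so that $\tau_s^0\varepsilon^0=\tau^0_{s+1}$. Since $H_s\subset H_{s+1}$ is a Frobenius extension, the formula $g^0(v\otimes y)(y')=v\,\varepsilon^0(yy')$ defines an isomorphism $\Ind N\to\Coind N$ over $\OO$.

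Up to a power of $q$, the weight of $\tau^0_s$ at $\lambda$ is $\prod_{p\in\lambda}z/(q^{h(p)}-q^{-h(p)})$. By Theorem~\ref{liu}(3), we therefore have $\tau_s(y)=\tau^0_s(Z_sy)$, where the central element $Z_s$ acts on $S_K^\lambda$ by a unit of $\OO$ times $\prod_{p\in\lambda}(q^{h(p)}+q^{-h(p)})$. This scalar has valuation $\eta(\lambda)$. For $y\in H_{s+1}$ and $y'\in H_s$,
$$\tau^0_s(Z_s\varepsilon(y)y')=\tau_{s+1}(yy')=\tau_s^0(\varepsilon^0(Z_{s+1}y)y').$$
Hence $\varepsilon(y)=Z_s^{-1}\varepsilon^0(Z_{s+1}y)$. So $g$ is the composite of $g^0$ with an automorphism of $\Ind N_K$ which acts on $S^\mu_K$ by a scalar of valuation $\eta(\mu)-\eta(\lambda)$. It follows that
$$\chi(g)=\sum_{\mu=\lambda\cup p}(\eta(\mu)-\eta(\lambda))[S^\mu_\Bbbk].$$

All the lattices and maps above are direct sums of their $a$-components, and Lemma~\ref{branch} tells us which $\mu$ belong to each component. The result follows from the $a$-component of \eqref{three}, together with \eqref{add}.
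\end{proof}

\section{A Jantzen sum formula}
We now solve the recursion in Proposition~\ref{rec}.

\subsection{Operators on the Fock space}
The set of \emph{beads} of $\lambda$ is $B(\lambda)=\{\lambda_j-j\mid j\ge1\}\subset\mathbb Z$. The other integers are its \emph{gaps}. Let $\F$ be the free abelian group on all partitions. As usual \cite{MJD}, we identify $\lambda$ with the semi-infinite wedge indexed by $B(\lambda)$. Let $\psi_x$ and $\psi_x^*$ be the fermionic operators which create and annihilate a bead at $x$, and let $n_x=\psi_x\psi_x^*$. The operator $\psi_c\psi^*_{c-1}$ adds a box of content $c$. For $a\in\Bbbk$ put
$$\mathsf f_a=\sum_{q_0^{2c}=a}\psi_c\psi^*_{c-1},\qquad\mathsf e_a=\sum_{q_0^{2c}=a}\psi_{c-1}\psi^*_c,\qquad\theta_a=\mathsf e_a+\mathsf f_{-a}.$$
Let $\eta_h$ be the operator which multiplies $\lambda$ by its number of hooks of length $h$. This is the number of gaps $x$ such that $x+h$ is a bead.

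\begin{Defn}
For $h\ge1$, let
$$\Omega_h=\sum_{b\ge1}(-1)^{b-1}\sum_{x\in\mathbb Z}\psi_{x+b}\psi_{x+h+b}\psi^*_{x+h}\psi^*_x .$$
\end{Defn}

A term of $\Omega_h$ slides the beads at $x$ and $x+h$ forward by $b$, and so it adds $2b$ boxes. For fixed $b$ and $\lambda$, only finitely many pairs $(x,h)$ contribute. Hence $\Omega_h\lambda$ and $\sum_h\nu_h\Omega_h\lambda$ are well defined in the completion of $\F$ by degree.

\begin{Lemma}\label{comm}
If $q_0^{2h}=-1$, then $[\theta_a,\Omega_h]=[\eta_h,\mathsf f_{-a}]$ for all $a\in\Bbbk$.
\end{Lemma}
\begin{proof}
Let $S=\{c\mid q_0^{2c}=-a\}$ and $S'=\{c\mid q_0^{2c}=a\}$. Translation by $h$ exchanges $S$ and $S'$. Writing $\mathbf 1$ for indicator functions, we have
$$[\theta_a,\psi_x]=\mathbf 1_{x+1\in S}\,\psi_{x+1}+\mathbf 1_{x\in S'}\,\psi_{x-1},\qquad
[\theta_a,\psi^*_x]=-\mathbf 1_{x\in S}\,\psi^*_{x-1}-\mathbf 1_{x+1\in S'}\,\psi^*_{x+1}.$$
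Put $A_y=\psi_y\psi_{y+h}$ and $A_x^*=\psi^*_{x+h}\psi^*_x$, so that $\Omega_h=\sum_{x<y}(-1)^{y-x-1}A_yA_x^*$. Put also
\begin{align*}
U_c&=\mathbf 1_{c\in S}\,\psi_c\psi_{c+h-1}+\mathbf 1_{c\in S'}\,\psi_{c-1}\psi_{c+h},\\
V_c&=\mathbf 1_{c\in S}\,\psi^*_{c+h}\psi^*_{c-1}+\mathbf 1_{c\in S'}\,\psi^*_{c+h-1}\psi^*_c .
\end{align*}
Then $[\theta_a,A_y]=U_y+U_{y+1}$ and $[\theta_a,A_x^*]=-V_x-V_{x+1}$. The alternating sums telescope in each degree, and we obtain
$$[\theta_a,\Omega_h]=\sum_c(U_cA^*_{c-1}-A_cV_c).$$
The summand for $c\in S$ is $\psi_c(n_{c+h-1}-n_{c+h})\psi^*_{c-1}$. The summand for $c\in S'$ is $\psi_{c+h}(n_{c-1}-n_c)\psi^*_{c+h-1}$. After shifting the index in the second family,
\begin{equation}\label{c1}
[\theta_a,\Omega_h]=\sum_{c\in S}\psi_c\,(n_{c-1+h}+n_{c-1-h}-n_{c+h}-n_{c-h})\,\psi^*_{c-1}.
\end{equation}
Inserting a bead at a gap $x$ changes the number of hooks of length $h$ by $1-n_{x-h}-n_{x+h}$. Apply this to the configuration $B(\lambda)\setminus\{c-1\}$, once with $x=c$ and once with $x=c-1$. It shows that the bracket in \eqref{c1} is the change in $\eta_h$ caused by adding the box of content $c$.
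\end{proof}

\subsection{The sum formula}
Let $\dec:\F\to\bigoplus_sK_0(H_{s,\Bbbk})$ be the linear map $\lambda\mapsto[S^\lambda_\Bbbk]$. The \emph{formal character} of an $H_{s,\Bbbk}$-module records the dimensions of the simultaneous generalized eigenspaces of $X_1,\ldots,X_s$. The formal characters of the simple modules are linearly independent \cite{Vaz}.

\begin{Theorem}\label{sum}
For every lift and every partition $\lambda$,
$$J(\lambda)=\sum_{h\ge1}\nu(q^h+q^{-h})\,\Delta\big(\dec(\Omega_h\lambda)\big)\qquad\text{in }\K .$$
\end{Theorem}
\begin{proof}
Denote the right side by $J'(\lambda)$, and extend $J$ and $J'$ linearly to $\F$. Lemma~\ref{branch} gives $\Theta_a\Delta\dec=\Delta\dec\theta_a$. Proposition~\ref{rec} says that
$$\Theta_aJ=J\theta_a+\sum_h\nu_h\,\Delta\dec\,[\eta_h,\mathsf f_{-a}].$$
By Lemma~\ref{comm}, $J'$ satisfies the same equation. So $Q=J-J'$ satisfies $\Theta_aQ=Q\theta_a$. For every $\lambda$, both $J(\lambda)$ and $J'(\lambda)$ vanish at level $0$. Hence so does $\Theta_{a_1}\cdots\Theta_{a_s}Q(\lambda)$, for every sequence $a_1,\ldots,a_s$.

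Suppose that $Q(\lambda)=\sum c_D[L(D)]$ is not zero, and let $s$ be the least value of $|D|$ with $c_D\ne0$. Level $s$ of $Q(\lambda)$ is $\sum_{|D|=s}c_D[D]$. We have just shown that its formal character vanishes. This is a contradiction.
\end{proof}

\begin{Example}
The module $\Delta((1))(3)$ has rank $3$. A direct computation shows that $\varphi$ has determinant $\delta(\delta^2-1)^2$ at this level, up to a unit. Since $\delta^2-1=-2(q^2+q^{-2})/z^2$, the valuation of the determinant is $\nu_1+2\nu_2$. Theorem~\ref{sum} gives $\nu_1[S^{(1^3)}]+\nu_2[S^{(2,1)}]$, which has this dimension.
\end{Example}

\section{Blocks of Liu's category and of its endomorphism algebras}
In this section $C_n$ means $C_{n,\Bbbk}$. Its central idempotents lift to $C_{n,\OO}$, and $C_{n,K}$ is split semisimple. So each $\Delta_\Bbbk(\lambda)(n)$ with $\lambda\in\Lambda_n$ lies in one block, and the blocks of $C_n$ partition $\Lambda_n$. By Brauer's linkage principle \cite{GP}, this partition is generated by the relation that $\Delta_\Bbbk(\lambda)(n)$ and $\Delta_\Bbbk(\mu)(n)$ have a common composition factor. Likewise, the blocks of $\C$ are the classes of the equivalence relation on all partitions which is the union of these relations over all $n$.

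The blocks of $H_s$ are given by $e$-cores \cite{Ma}. We call the set of all partitions with a given size and a given $e$-core a \emph{Hecke block}. When $e=\infty$, each partition is its own core. By \eqref{nonzero}, each Hecke block in $\Lambda_n$ is contained in one block of $C_n$.

\subsection{A necessary condition}
\begin{Defn}
Let $e=2m$. A \emph{double move} $\lambda\to\mu$ removes two beads $x,x'$ with $x'-x\equiv m\pmod e$, and then inserts beads at the free positions $x+b$ and $x'+b$, for some $b\ge1$. It is \emph{proper} if $m\nmid b$. If $e$ is odd or infinite, there are no double moves.
\end{Defn}

A double move which is not proper preserves the $e$-core. Let $\sim$ be the equivalence relation on $\Lambda_n$ generated by the Hecke blocks and by the double moves between elements of $\Lambda_n$.

\begin{Lemma}\label{nec}
If $\lambda$ and $\mu$ lie in the same block of $C_n$, then $\lambda\sim\mu$.
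\end{Lemma}
\begin{proof}
Let $L(D)$ be a composition factor of $\Delta_\Bbbk(\lambda)$ with $|D|\le n$. It suffices to show that the Hecke block of $D$ is $\sim$-equivalent to $\lambda$. We use downward induction on $|\lambda|$.

There is a composition factor $D_0$ of $S^\lambda_\Bbbk$ such that $L(D)$ occurs in $[\Delta(D_0)]=[\nabla(D_0)]$. If $D=D_0$, we are done. Otherwise $L(D)$ occurs in $\coker\varphi_{D_0}$. Let $N$ be the projective cover of $D_0$ over $\OO$. Since $\nabla$ is exact, $\coker\varphi_N$ maps onto $\coker\varphi_{D_0}$. By \eqref{add}, $L(D)$ occurs in $J(\lambda')$ for some $\lambda'$ in the Hecke block of $\lambda$. By Theorem~\ref{sum}, it occurs in $\Delta_\Bbbk(\mu')$ for some double move $\lambda'\to\mu'$. Then $|\lambda|<|\mu'|\le|D|\le n$, and the induction hypothesis applies to $\mu'$.
\end{proof}

\subsection{Links between Hecke blocks}
In this subsection and the next, $e=2m$. Let $\Omega$ be the sum of the $\Omega_h$ over all $h\equiv m\pmod e$. For a Hecke block $\beta$, let $\pr_\beta$ be the projection of $\F$ onto the span of $\beta$.

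\begin{Lemma}\label{link}
Let $\lambda\in\Lambda_n$, and let $\beta\subset\Lambda_n$ be a Hecke block. If $\dec(\pr_\beta\Omega\lambda)\neq0$, then $\lambda$ and $\beta$ lie in the same block of $C_n$.
\end{Lemma}
\begin{proof}
Suppose that they do not. Fix a lift, and write $\dec(\sum_h\nu_h\Omega_h\lambda)=\sum c_D[D]$. Only modules $D$ with $|D|\ge2$ occur. By Theorem~\ref{sum}, level $n$ of $J(\lambda)$ is $\sum_{|D|\le n}c_D[\Delta(D)(n)]$. This is the class of a quotient of $\nabla_\OO(\lambda)(n)$, so it belongs to the block of $\lambda$.

Each $\Delta(D)(n)$ is a subquotient of some $\Delta_\Bbbk(\mu)(n)$ with $\mu$ in the Hecke block of $D$, so it lies in the block of $\mu$. The classes $[\Delta(D)(n)]$ are linearly independent, by \eqref{nonzero} and unitriangularity. Hence $c_D=0$ for all $D$ in $\beta$. In other words,
$$\sum_h\nu_h\dec(\pr_\beta\Omega_h\lambda)=0 .$$
This holds for every lift. Subtract the equations given by \eqref{nu} for $l=2$ and $l=1$. We obtain $\dec(\pr_\beta\Omega\lambda)=0$, a contradiction.
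\end{proof}

To apply Lemma~\ref{link} we need the kernel of $\dec$. From here on, $\F$ and the Grothendieck groups have rational coefficients. The residue classes modulo $e$ are called \emph{runners}. For $r\in\mathbb Z/e$ and $b,k\ge1$ put
$$F_{r,b}=\sum_{x\equiv r}\psi_{x+b}\psi_x^*,\qquad P_{r,k}=F_{r,ke},\qquad P_k=\sum_rP_{r,k}.$$
Let $P_k^*=\sum_x\psi_x\psi^*_{x+ke}$. This is the adjoint of $P_k$ for the form in which the partitions are orthonormal. The operators $P_{r,k}$ commute. The boson--fermion correspondence \cite{MJD}, applied to each runner, shows that $\F$ is a free module over the polynomial ring $\mathbb Q[P_{r,k}]$ with the $e$-cores as a basis.

\begin{Lemma}\label{ker}
The kernel of $\dec$ is $\sum_kP_k\F$.
\end{Lemma}
\begin{proof}
This is well known, and we recall the reason. If $v$ has degree $s$, then the formal character of $\dec(v)$ is given by the numbers $\mathsf e_{a_1}\cdots\mathsf e_{a_s}v$. The operator $P_k$ commutes with every $\mathsf e_a$, so these numbers vanish for $v\in P_k\F$. Hence $\sum_kP_k\F\subset\ker\dec$. The quotient $\F/\sum_kP_k\F$ has graded dimension $\prod_{e\nmid j}(1-t^j)^{-1}$. This series also counts the simple modules of the Hecke algebras. Since $\dec$ is surjective, equality follows.
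\end{proof}

Let $\Omega^{(b)}$ be the part of $\Omega$ which adds $2b$ boxes. The product $\psi_{x+b}\psi_{x'+b}\psi^*_{x'}\psi^*_x$ is symmetric in $x$ and $x'$. It equals $\psi_{x+b}\psi_x^*\psi_{x'+b}\psi_{x'}^*-\delta_{x,x'+b}\,\psi_{x+b}\psi^*_{x'}$. Therefore
\begin{equation}\label{om}
\Omega^{(b)}=(-1)^{b-1}\sum_{r=0}^{m-1}\big(F_{r,b}F_{r+m,b}-\mathbf 1_{b\equiv m\ (\mathrm{mod}\ e)}\,F_{r+m,2b}\big).
\end{equation}

\begin{Lemma}\label{core}
Two partitions in $\Lambda_n$ with the same $e$-core lie in the same block of $C_n$.
\end{Lemma}
\begin{proof}
The operator $\Omega^{(m)}$ preserves the core and adds $e$ boxes. Fix a core $\kappa$ and $w\ge0$. By Lemma~\ref{link}, it suffices to find a combination $v$ of partitions with core $\kappa$ and size $|\kappa|+we$ such that $\dec(\Omega^{(m)}v)\ne0$.

Let $m=1$. The terms of $\Omega^{(1)}$ do not change the order of the beads, so all their signs are positive. For any partition $\lambda$, one of the terms adds two boxes to the first column. Thus $\dec(\Omega^{(1)}\lambda)$ is the class of a nonzero module.

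Let $m\ge2$. Consider a term of $\Omega^{(m)}\kappa$ which moves the beads $x<x'$. The position $x+m\le x'$ is on the runner of $x'$. Since $\kappa$ is a core, it holds a bead. So $x'=x+m$, and $x+e$ is a gap. In other words, $x$ is the top bead of its runner $r$, and it is lower than the top bead of the runner $r+m$. This happens for exactly one runner in each pair $\{r,r+m\}$. Hence
$$\Omega^{(m)}\kappa=(-1)^m\sum_{r\in S}P_{r,1}\,\kappa$$
for a set $S$ of $m$ runners. The operator $P=P_{0,1}+P_{m,1}$ commutes with every $F_{r,m}$, because $\{0,m\}$ is stable under translation by $m$. By \eqref{om}, it commutes with $\Omega^{(m)}$. For $v=P^w\kappa$ we get
$$\Omega^{(m)}v=(-1)^mP^w\Big(\sum_{r\in S}P_{r,1}\Big)\kappa .$$
Neither $P$ nor $\sum_{r\in S}P_{r,1}$ is a multiple of $P_1$, and $\mathbb Q[P_{r,k}]/(P_1,P_2,\ldots)$ is a domain. By Lemma~\ref{ker}, $\dec(\Omega^{(m)}v)\ne0$.
\end{proof}

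For $r\in\mathbb Z/e$, let $a_r(\lambda)$ be the number of non-negative beads minus the number of negative gaps on the runner $r$. The vector $a(\lambda)=(a_r(\lambda))_r$ depends only on the core of $\lambda$. It identifies the set of $e$-cores with $\{a\in\mathbb Z^{\mathbb Z/e}\mid\sum_ra_r=0\}$. Let $\epsilon_r$ denote the standard basis vectors.

\begin{Lemma}\label{proper}
If $\lambda\to\mu$ is a proper double move in $\Lambda_n$, then $\lambda$ and $\mu$ lie in the same block of $C_n$.
\end{Lemma}
\begin{proof}
Suppose that the move slides beads on the runners $r$ and $r+m$ by $b$, and put $Y=F_{r,b}F_{r+m,b}$. The four runners involved are distinct. So $\mu$ has coefficient $\pm1$ in $Y\lambda$, and $Y\lambda\neq0$.

Let $V=\bigcap_k\ker P_k^*$. By Lemma~\ref{ker}, $V$ is the orthogonal complement of $\ker\dec$. So $\dec$ is injective on $V$, and $\F=\mathbb Q[P_1,P_2,\ldots]V$. The space $V$ is stable under all the $\pr_\beta$. Since $e\nmid b$, the operator $Y$ commutes with all the $P_k$ and $P_k^*$. In particular $YV\subset V$.

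Write $\lambda$ as a sum of monomials in the $P_k$ applied to elements of $V$, each of which lies in the span of one Hecke block with the same core as $\lambda$. One of these elements $v$ has $Yv\ne0$, and hence $\dec(Yv)\ne0$. So there is a partition $\lambda'$ with the same core as $\lambda$ such that $|\lambda'|\le|\lambda|$ and $\dec(Y\lambda')\ne0$.

The vector $Y\lambda'$ lies in the span of a single Hecke block $\beta$. This block has the same core as $\mu$, and its size is at most $|\mu|$. The $m$ summands in \eqref{om} change $a(\lambda')$ by $m$ distinct vectors, so $\pr_\beta\Omega\lambda'=\pm Y\lambda'$. By Lemma~\ref{link}, $\lambda'$ and $\beta$ lie in the same block. Lemma~\ref{core} completes the proof.
\end{proof}

\subsection{A graph on cores}
Let $\kappa$ be an $e$-core, and let $r,r'\in\mathbb Z/e$ with $r'\not\equiv r\pmod m$. Define cores $\kappa_1,\kappa_2,\kappa'$ by
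\begin{gather*}
a(\kappa_1)=a(\kappa)+\epsilon_{r'}-\epsilon_r,\qquad a(\kappa_2)=a(\kappa)+\epsilon_{r'+m}-\epsilon_{r+m},\\
a(\kappa')=a(\kappa_1)+a(\kappa_2)-a(\kappa).
\end{gather*}
Let $d\in\{1,\ldots,m-1\}$ be determined by $r'-r\equiv\pm d\pmod e$.

\begin{Defn}\label{graph}
The vertices of the graph $\Gamma_n$ are the $e$-cores in $\Lambda_n$. Two vertices $\kappa$ and $\kappa'$ are adjacent if they are related as above, for some $r$ and $r'$ such that
$$\max(|\kappa_1|,|\kappa_2|)+d\le n .$$
\end{Defn}

This relation is symmetric, since exchanging $(\kappa,r)$ with $(\kappa',r')$ exchanges $\kappa_1$ with $\kappa_2$.

\begin{Lemma}\label{edge}
Two vertices of $\Gamma_n$ are adjacent if and only if they are the cores of the two ends of a proper double move in $\Lambda_n$.
\end{Lemma}
\begin{proof}
Let $\lambda\to\mu$ be a proper double move in $\Lambda_n$ which slides beads on the runners $r$ and $r+m$ by $b$. Let $\kappa$ be the core of $\lambda$ and put $r'=r+b$. Then $\mu$ has core $\kappa'$, and $b\ge d$. Sliding only one of the two beads gives a partition of size $|\mu|-b$ with core $\kappa_1$ or $\kappa_2$. So $|\kappa_j|+d\le n$ for $j=1,2$.

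Conversely, let $\kappa$ and $\kappa'$ be adjacent. By symmetry we may assume that $r'-r\equiv d$. Put $d_j=|\kappa_j|-|\kappa|$. Then $|\kappa'|=|\kappa|+d_1+d_2$ and $d_j\equiv d\pmod e$. If $x$ is the top bead of $\kappa$ on the runner $r$, then $x+d_1$ is the lowest gap on the runner $r'$.

Let $b\ge1$ with $b\equiv r'-r$. If $d_1>b$, first raise the bead $x$ along its runner to $x+d_1-b$. In either case, this bead can now slide forward by $b$. Do the same on the runner $r+m$. We obtain a double move from a partition with core $\kappa$ to a partition with core $\kappa'$ and size
$$|\kappa|+\max(d_1,b)+\max(d_2,b).$$
If $d_1>0$ or $d_2>0$, take $b=d$. The size is then $|\kappa'|$, $|\kappa_1|+d$ or $|\kappa_2|+d$, so it is at most $n$. If both $d_j$ are negative, then $-d_j\ge e-d$. In this case we apply the construction from $\kappa'$ to $\kappa$ with $b=e-d$, and the resulting size is $|\kappa|\le n$.
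\end{proof}

\subsection{The classification}
When $e=2m$, define
$$\xi(\lambda)=\big(a_r(\lambda)-a_{r+m}(\lambda)\big)_{0\le r<m},\qquad D_m=\{\xi\in\mathbb Z^m\mid\textstyle\sum_r\xi_r\text{ is even}\}.$$

\begin{Theorem}\label{main}
Let $\Bbbk$ be algebraically closed of characteristic not $2$, let $q_0^2\ne1$ have order $e$, and let $\lambda,\mu\in\Lambda_n$.
\begin{itemize}
\item[(1)] If $e$ is odd or infinite, then $\lambda$ and $\mu$ lie in the same block of $C_n$, or of $\C$, if and only if they have the same size and the same $e$-core.
\item[(2)] If $e=2m$, then $\lambda$ and $\mu$ lie in the same block of $C_n$ if and only if their $e$-cores lie in the same connected component of $\Gamma_n$.
\item[(3)] If $e=2m$, then $\xi$ induces a bijection from the set of blocks of $\C$ onto $D_m$.
\item[(4)] If $e$ is odd or infinite, then $C_n$ is semisimple if and only if $n<e$. If $e=2m$, then $C_n$ is semisimple if and only if $n\le m$.
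\end{itemize}
\end{Theorem}
\begin{proof}
Part (1) follows from Lemma~\ref{nec}, because there are no double moves. Part (2) follows from Lemmas~\ref{nec}, \ref{core}, \ref{proper} and \ref{edge}.

For (3), note that each possible edge belongs to $\Gamma_n$ for all large $n$ of the right parity. The vectors $\epsilon_{r'}+\epsilon_{r'+m}-\epsilon_r-\epsilon_{r+m}$ generate the group of all $a$ with $\sum_r a_r=0$ and $a_r=a_{r+m}$ for every $r$. So the blocks of $\C$ are the fibres of $\xi$. The image of $\xi$ lies in $D_m$, since $\sum_ra_r=0$. Given an element $\xi$ of $D_m$, choose integers $a_m,\ldots,a_{e-1}$ with sum $-\frac12\sum_r\xi_r$, and put $a_r=\xi_r+a_{r+m}$ for $0\le r<m$. This gives a preimage.

We prove (4). If $n\ge e$, then the quotient $H_n$ of $C_n$ is not semisimple. Suppose that $e=2m$ and $m<n<e$, so that $m\ge2$. Choose $b\in\{1,2\}$ with $m+b\equiv n\pmod2$. Then $(m-b)\to(m,1^b)$ is a double move in $\Lambda_n$. By Lemmas~\ref{core} and \ref{proper}, some block contains two partitions. A block which is a matrix algebra lifts to a matrix algebra over $\OO$, and so contains only one partition. Hence $C_n$ is not semisimple.

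In the remaining cases, $H_s$ is semisimple for all $s\le n$. There is no double move in $\Lambda_n$, because the larger end of a double move has a hook of length at least $m+1$. By Theorem~\ref{sum}, $J(\lambda)$ vanishes at level $n$. So $\Delta_\Bbbk(\lambda)(n)=L(S^\lambda_\Bbbk)(n)$ for all $\lambda\in\Lambda_n$. These are distinct simple modules, and the squares of their dimensions add up to $\dim C_n$. Thus $C_n$ is semisimple.
\end{proof}

In particular, the blocks depend only on $e$ and not on the characteristic. When $e=2$ the graph $\Gamma_n$ has no edges, and the blocks are given by $2$-cores. For $e=4$, the blocks of $C_n$ can already be finer than those of $\C$.

\begin{Example}
Let $e=4$, $\kappa=(1^3)$ and $\kappa'=(4,1)$. Then $a(\kappa)=(1,-1,0,0)$ and $a(\kappa')=(0,0,-1,1)$, so $\xi(\kappa)=\xi(\kappa')$. The possible pairs of intermediate cores have sizes $\{0,8\}$ and $\{6,2\}$, with $d=1$. For $m=2$, the cores in a fibre of $\xi$ form a line, and edges only join neighbours on it. So $\kappa$ and $\kappa'$ lie in different blocks of $C_5$, and in the same block of $C_7$. On the other hand, Lemma~\ref{branch} shows that the two paths
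$$(1),\,(2),\,(2,1),\,(2,1,1),\,(1^3)\qquad\text{and}\qquad(1),\,(2),\,(2,1),\,(3,1),\,(4,1)$$
give the same eigenvalues of $X_1,\ldots,X_5$ in $\Bbbk$. Thus the Jucys--Murphy elements do not separate the blocks of $C_5$.
\end{Example}

\end{document}
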